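# Stable homology of universal moduli spaces of flat connections for noncompact semisimple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Galatius and Kitchloo computed the stable homology of the moduli space of closed surfaces with a flat $G$-connection when $G$ is compact. We determine exactly which connected semisimple real Lie groups satisfy their theorem. It holds, integrally and for every topological type, unless $G$ has a simple factor on an explicit list, and it fails for every group with such a factor. In large genus the range is $3q\le 2g-2$. The main step is to show that the space of flat connections on a fixed surface is highly connected.

## 1. Introduction

Let $G$ be a connected semisimple real Lie group with arbitrary centre, and let $\Sigma$ be a closed oriented surface of genus $g\ge3$. Principal $G$-bundles $P\to\Sigma$ are classified by elements $\gamma\in\pi_1G$. Let $\mathcal F(P)$ be the space of flat connections on $P$. Let $\operatorname{Aut}(P)$ be the group of automorphisms of $P$ covering orientation-preserving diffeomorphisms. Following [CGK], the universal moduli space is the homotopy quotient
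$$\mathcal M^G_{g,\gamma}=\mathcal F(P)_{h\operatorname{Aut}(P)}.$$
The Pontryagin–Thom construction gives a map to one component of an infinite loop space,
$$\alpha:\mathcal M^G_{g,\gamma}\longrightarrow\Omega^\infty_\bullet(\mathbb{CP}^\infty_{-1}\wedge BG_+).$$

### Previous results

* For compact $G$, the map $\alpha$ is an isomorphism on $H_q$ when $2q+4\le g$ [CGK, Theorem 1]. The proof uses a stability theorem of Cohen and Madsen [CM].
* Boldsen [Bo] and Randal-Williams [RW] improved that stability theorem. The closed-surface version in [RW] gives the range $3q\le2g-2$ for compact $G$.
* Banerjee, Jackson, Larsen, Payne and Zhong [BJLPZ, Theorem 1.4] computed the rational cohomology in that range for $G=\mathrm{PGL}_n(\mathbb C)$ and $\gamma$ prime to $n$. They also treat punctured variants for $\mathrm{GL}_n(\mathbb C)$ and $\mathrm{SL}_n(\mathbb C)$. An appendix by Larsen and Mauri treats intersection cohomology for the other $\gamma$.
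* For a fixed surface, Bradlow, García-Prada and Gothen [BGG2] computed some homotopy groups of character varieties of $\mathrm{GL}_n(\mathbb C)$ and $\mathrm U(m,n)$ under coprimality assumptions.

For general real groups even the connected components are not known; see the introduction of [BCGGO].

### New results

Call a real simple Lie algebra **excluded** if it is isomorphic to one of
$$\mathfrak{sl}_n(\mathbb R)\ (n\ge3),\qquad \mathfrak{so}(m,n)\ (m,n\ge3),$$
$$\mathfrak g_{2(2)},\quad \mathfrak f_{4(4)},\quad \mathfrak e_{6(6)},\quad \mathfrak e_{6(2)},\quad \mathfrak e_{7(7)},\quad \mathfrak e_{7(-5)},\quad \mathfrak e_{8(8)},\quad \mathfrak e_{8(-24)}.$$

Write $G/Z(G)=\prod G_i$ with $G_i$ simple. Let $K_i\subset G_i$ be a maximal compact subgroup, and put $p_i=\dim G_i/K_i$. If $G_i$ is Hermitian, reduce the induced $G_i$-bundle to $K_i$ and form the vector bundle associated to the holomorphic tangent space of $G_i/K_i$. Let $\tau_i$ be the absolute value of its degree. This is a normalisation of the Toledo invariant, and it depends only on $\gamma$. For non-Hermitian $G_i$ put $\tau_i=0$. Set
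$$c=\max_i\,(p_i+2\tau_i),\qquad \nu=g-c-3,$$
where the maximum is over the factors that are neither compact nor complex. If there are no such factors, set $\nu=2g-5$.

**Theorem A.**

1. *If $G$ has no excluded simple factor, then for every $\gamma$ the map*
$$\alpha_*:H_q(\mathcal M^G_{g,\gamma};\mathbb Z)\longrightarrow H_q\big(\Omega^\infty_\bullet(\mathbb{CP}^\infty_{-1}\wedge BG_+);\mathbb Z\big)$$
*is an isomorphism for $q\le\min\{(2g-2)/3,\ \nu\}$.*
2. *If $G$ has an excluded simple factor, then for $\gamma=0$ and infinitely many $g$ the map $\alpha_*$ is not an isomorphism, even for $q=0$.*

The range in (1) is the full range $3q\le2g-2$ as soon as $g\ge3c+7$. If all factors are compact or complex, it is the full range for every $g\ge3$. Thus (1) contains the compact case and gives an integral version of [BJLPZ, Theorem 1.4] without the coprimality assumption. It also covers all other complex groups, all Hermitian groups, and the groups locally isomorphic to
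$$\mathrm{SO}(n,1),\quad \mathrm{Sp}(m,n),\quad \mathrm{SU}^*(2n),\quad E_{6(-26)},\quad F_{4(-20)}.$$
By (2), no further semisimple group can be added.

For example, for $G=\mathrm{Sp}_{2n}(\mathbb R)$ and $\gamma\in\mathbb Z$ we have $c=(n+1)(n+2|\gamma|)$. In the stated range, $H^*(\mathcal M^G_{g,\gamma};\mathbb Q)$ is then a polynomial algebra. Its generators are the fibre integrals of the monomials of degree $>2$ in the vertical Euler class and the Chern classes $c_1,\dots,c_n$.

The new ingredient concerns a fixed surface.

**Theorem B.** *If $G$ has no excluded simple factor, then $\mathcal F(P)$ is $\nu$-connected. Equivalently, the classifying map*
$$\operatorname{Hom}(\pi_1\Sigma,G)_\gamma\to\operatorname{Map}_*(\Sigma,BG)_\gamma$$
*is $(\nu+1)$-connected.*

In particular, $\operatorname{Hom}(\pi_1\Sigma,G)_\gamma$ is connected when $g\ge c+3$. In that range this confirms the component count conjectured in [BCGGO] for $\mathrm{Sp}_{2n}(\mathbb R)$, $\mathrm{SO}^*(2n)$, $\mathrm{SO}_0(2,n)$ and four exceptional real forms, which are among the cases left open there. We do not claim that $c$ is optimal, and we do not compute the homology for excluded groups.

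**Method.** We compare semistable Higgs bundles with Higgs bundles whose underlying bundle is semistable. Both spaces can be singular, so we use Hamm's local Lefschetz theorem in place of Morse theory. The use of fixed points of the scaling action and their index is due to Hitchin [Hi1, Hi2]. Inequality (5.1) adapts an estimate of [BGG1, BGG2]. Condition $(*)$ in §4 is the pointwise form of their criterion for local minima, and is closely related to the magical triples of [BCGGO].

## 2. Theorem A from Theorem B

**Part (1).** There is a fibration
$$\mathcal F(P)\to\mathcal M^G_{g,\gamma}\to B\operatorname{Aut}(P).$$
Its base is the Cohen–Madsen space $\mathcal S_{g,\gamma}(BG)$ of surfaces with a map to $BG$ [CGK, §2.1]. By Theorem B, the projection is an isomorphism on $H_q$ for $q\le\nu$. Since $BG$ is simply connected, the Pontryagin–Thom map of $\mathcal S_{g,\gamma}(BG)$ is an isomorphism on integral homology for $3q\le2g-2$ [CM; RW, §§1.3, 1.5]. This proves (1).

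**Part (2).** Let $G_1$ be an excluded adjoint factor. By [BCGGO, Theorems A and C], which extend [Hi2], there is a homomorphism $\iota:\mathrm{SL}_2(\mathbb R)\to G_1$ with the following property. If $\rho:\pi_1\Sigma\to\mathrm{SL}_2(\mathbb R)$ is a suitably oriented Fuchsian representation, then $\iota\rho$ cannot be deformed to a representation with values in a compact subgroup.

The topological type of $\rho$ is $\pm(g-1)\in\pi_1\mathrm{SL}_2(\mathbb R)$. The group $\pi_1G_1$ is finite, because $G_1$ is not Hermitian. So if $g\equiv1\pmod{|\pi_1G_1|}$, then $\iota\rho$ lifts to the universal cover $\widetilde G_1$. Composing with $\widetilde G_1\to G$ gives a flat connection on the trivial $G$-bundle $P$.

Consider the flat connections on $P$ whose holonomy, projected to $G_1$, can be deformed to the trivial representation. They form an $\operatorname{Aut}(P)$-invariant union of path components. This union contains the trivial connection but not the connection just constructed. Hence $\mathcal M^G_{g,0}$ is disconnected. ∎

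It remains to prove Theorem B. Its two formulations are equivalent because $\operatorname{Hom}(\pi_1\Sigma,G)_\gamma$ is the quotient of $\mathcal F(P)$ by the based gauge group, whose classifying space is $\operatorname{Map}_*(\Sigma,BG)_\gamma$.

Flat connections on $P$ are the same as flat connections on $P/Z(G)$. So $\mathcal F(P)$ is the product of the corresponding spaces for the $G_i$. For compact $G_i$ this space is at least $(2g-5)$-connected by [CGK, Theorem 3]. **From now on $G$ is simple, adjoint, noncompact and not excluded.**

## 3. Higgs bundles and homotopy types

### 3.1 Notation and standard results

Let $K\subset G$ be a maximal compact subgroup. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the *complexified* Cartan decomposition, with involution $\theta$. Put $k=\dim\mathfrak k$ and $p=\dim\mathfrak p$. Fix a complex structure on $\Sigma$, with canonical bundle $\omega$, and fix a point $x_0\in\Sigma$.

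A Higgs bundle is a holomorphic $K_{\mathbb C}$-bundle $E$ together with a section $\varphi\in H^0(E(\mathfrak p)\otimes\omega)$. It is *semistable* if every $\operatorname{ad}\varphi$-invariant subsheaf of $E(\mathfrak g)$ has degree $\le0$. The bundles $E(\mathfrak k)$ and $E(\mathfrak p)$ are self-dual, so they have degree $0$.

In the Hermitian case, $\mathfrak p=\mathfrak p^+\oplus\mathfrak p^-$, where $\mathfrak p^\pm$ are the $\pm1$ eigenspaces of a central element $\zeta\in\mathfrak k$. Then $\tau=|\deg E(\mathfrak p^+)|$. Otherwise $\tau=0$.

We use the following stacks.

* $\mathfrak B$ is the stack of $K_{\mathbb C}$-bundles of type $\gamma$ framed at $x_0$. It is smooth of dimension $gk$. Its semistable locus is $\mathfrak B^{ss}$.
* $\mathfrak H\to\mathfrak B$ is the stack of framed Higgs bundles.
* $R\subset\mathfrak H$ is the open locus where $(E,\varphi)$ is semistable.
* $\mathfrak Y\subset\mathfrak H$ is the open locus where $E$ is semistable.

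The homotopy type of a stack is the realisation of the nerve of a smooth atlas, in the classical topology. Scaling $\varphi$ to zero on each level of the nerve shows that $\mathfrak H\to\mathfrak B$ and $\mathfrak Y\to\mathfrak B^{ss}$ are weak equivalences. The expected dimension of $\mathfrak H$ is
$$D=gk+(g-1)p.$$

We use four standard facts.

**(F1)** [AB, §§2, 10; RR]. The classifying map $\mathfrak B\to\operatorname{Map}_*(\Sigma,BK)_\gamma$ is a weak equivalence. The complement of $\mathfrak B^{ss}$ has codimension at least $g-1$. If $E$ is semistable and $V$ is an irreducible representation, then $E(V)$ is semistable.

**(F2)** [Si, §§6, 9; Sc, §2.8]. The stack $R$ is a separated scheme of finite type. It has a good quotient $R\to M$ by $K_{\mathbb C}$, which acts by changing the frame. Under the action $\varphi\mapsto t\varphi$, every point of $M$ has a limit as $t\to0$, because the Hitchin map is proper. The space $M$ is covered by $\mathbb C^*$-invariant affine open sets.

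(For real groups, $R$ is a union of components of the fixed scheme of an involution on Simpson's representation scheme for the complex adjoint group. The involution combines $\theta$ with $\varphi\mapsto-\varphi$. The affine cover is pulled back along the affine map from $M$ to the normal moduli space of Higgs vector bundles, where such a cover exists by Sumihiro's theorem.)

**(F3)** Nonabelian Hodge theory [Hi1; Co; Si, §§7, 9; GGM]. Let $Z$ be the space of solutions of Hitchin's equations on a $K$-bundle of type $\gamma$, modulo based gauge transformations. There are continuous $K$-equivariant maps
$$\operatorname{Hom}(\pi_1\Sigma,G)_\gamma\longleftarrow Z\longrightarrow R.$$
They take values in closed orbits of $G$ and $K_{\mathbb C}$ respectively. They identify $Z/K$ homeomorphically with the character variety and with $M$. The stabiliser $K_z$ of $z\in Z$ is a maximal compact subgroup of the stabiliser of each of its two images.

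**(F4)** [DP], following [AB, §10]. Take an unstable Higgs bundle for a complex semisimple group. In the Harder–Narasimhan filtration of its adjoint Higgs bundle, the term $\mathcal Q$ collecting the slopes $\ge0$ is a bundle of proper parabolic subalgebras. It has positive degree. The Higgs field normalises $\mathcal Q$, and therefore takes values in it.

### 3.2 Three lemmas

**Lemma 1.** *$\mathcal F(P)$ is weakly equivalent to the homotopy fibre of $R\to\mathfrak B$.*

*Proof.* We show that both maps in (F3) are weak equivalences.

Suppose that $L=G$ or $K_{\mathbb C}$ acts linearly on a vector space, and that $X$ is a closed invariant subset. By [RS] there is a $K$-equivariant deformation retraction $r:X\to X_0$, along orbit closures, onto the set of minimal vectors. Moreover $X_0/K$ is homeomorphic to the space $X/\!/L$ of closed orbits, and $K_x$ is maximal compact in $L_x$ for $x\in X_0$.

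Apply this to $X=\operatorname{Hom}(\pi_1\Sigma,G)_\gamma$. The composite $Z\to X\to X_0$ induces a homeomorphism of $K$-orbit spaces. The image of $z$ in $X$ has closed orbit, so $r(z)$ lies in that orbit. Thus $K_z\subset K_{r(z)}$ is an inclusion between isomorphic compact Lie groups, and hence is an equality. So $Z\to X_0$ is bijective. It is proper because $K$ is compact, so it is a homeomorphism. Therefore $Z\to X$ is a homotopy equivalence.

The same argument applies to $Z\to R$ over any affine open subset of $M$. Intersections of such subsets are affine, so the local weak equivalences give a global one.

The pullbacks to $Z\times\Sigma$ of the universal framed $G$-bundle and $K_{\mathbb C}$-bundle are both induced from the tautological $K$-bundle. So the two equivalences commute up to homotopy with the classifying maps. Now use (F1). ∎

**Lemma 2.** *Let $\mathfrak U\subset\mathfrak H$ be open, and let $\mathfrak S\subset\mathfrak U$ be closed with $\dim\mathfrak S\le D-b$. Then $\mathfrak U\setminus\mathfrak S\to\mathfrak U$ is $(b-1)$-connected. The same holds in $\mathfrak B$, with $gk$ in place of $D$.*

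*Proof.* Hamm's theorem [Ha; GM, Part II, §1.3] says that the link of the zero set of $r$ holomorphic germs on $\mathbb C^n$ is $(n-r-2)$-connected. There is no assumption on the singularities.

Let $X$ be a variety that is locally cut out by $r$ equations in a manifold of dimension $d+r$, where $r$ may vary. Let $S\subset X$ be a closed subvariety with $\dim S\le d-b$. Choose a Whitney stratification of $(X,S)$, and remove the strata of $S$ in order of increasing dimension.

A stratum of dimension $j$ has a neighbourhood that is a bundle of cones on the link of a normal slice. The slice is cut out by $r$ equations in $\mathbb C^{d+r-j}$, so its link is $(b-2)$-connected. The inclusion of the deleted neighbourhood is therefore $(b-1)$-connected. Homotopy pushouts preserve connectivity, so $X\setminus S\to X$ is $(b-1)$-connected.

Now let $T\to\mathfrak B$ be a smooth affine chart. The cohomology of $E(\mathfrak p)\otimes\omega$ is computed, compatibly with base change, by a complex of vector bundles $V^0\to V^1$ on $T$ with
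$$\operatorname{rk}V^0-\operatorname{rk}V^1=(g-1)p.$$
Thus $\mathfrak H\times_{\mathfrak B}T$ is locally cut out by $\operatorname{rk}V^1$ equations in the total space of $V^0$. It follows that the result for varieties applies to every level of the nerve of an atlas of $\mathfrak U$, with $d$ equal to $D$ plus the relative dimension. A levelwise $(b-1)$-connected map has a $(b-1)$-connected realisation. For $\mathfrak B$, argue in the same way with $r=0$. ∎

**Lemma 3.** *Suppose every subsheaf of a vector bundle $W$ has degree $\le t$, where $t\ge0$. Then*
$$h^0(W)\le\operatorname{rk}W+t,\qquad h^0(W\otimes\omega)\le g\operatorname{rk}W+t.$$

*Proof.* The subsheaf generated by $H^0(W)$ contains a trivial subsheaf of the same rank, and the quotient has length $\le t$. This gives the first bound. Subsheaves of $W^*$ have degree $\le t-\deg W$. The second bound follows from the first, applied to $W^*$, and Riemann–Roch. ∎

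### 3.3 Theorem B for complex groups

If $G$ is complex, then $K_{\mathbb C}=G$ and $\mathfrak p\cong\mathfrak k$, so we are dealing with ordinary $G$-Higgs bundles. By (F4), an unstable one reduces to a proper parabolic subgroup $Q$. Let $L$ be its Levi quotient and $\mathfrak n$ its nilradical.

The stack of $L$-Higgs bundles has dimension $2(g-1)\dim L+\dim Z(L)$. For semisimple $L$ this is proved in [Gi], and each central dimension contributes $2g-1$.

The relative deformation complex of the map from $Q$-Higgs bundles to $L$-Higgs bundles is $E(\mathfrak n)\to E(\mathfrak n)\otimes\omega$. At a Harder–Narasimhan reduction its $\mathbb H^2$ vanishes by Serre duality, because the Higgs bundle $E(\mathfrak n)^*$ has only negative slopes. The relative dimension there is $2(g-1)\dim\mathfrak n$.

Adding the frame and using $\dim Z(L)\le\dim\mathfrak n$, we obtain
$$\dim(\mathfrak H\setminus R)\le\max_Q\big(D-2(g-1)\dim\mathfrak n+\dim Z(L)\big)\le D-(2g-3).$$
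By Lemma 2, the map $R\to\mathfrak H\simeq\mathfrak B$ is $(2g-4)$-connected. By Lemma 1, $\mathcal F(P)$ is $(2g-5)$-connected.

**From now on $G$ is not complex**, so $\mathfrak g$ is simple.

## 4. A lemma on graded Lie algebras

Let $s\in\mathfrak k$ be semisimple with rational eigenvalues on $\mathfrak g$. We call these eigenvalues *degrees*, and write $\mathfrak g_j=\mathfrak k_j\oplus\mathfrak p_j$ for the eigenspaces. For $e\in\mathfrak p_1$ consider the condition
$$\operatorname{ad}e:\mathfrak k_j\to\mathfrak p_{j+1}\ \text{ is bijective for every }j>0.\tag{$*$}$$
In the Hermitian case write $e=e^++e^-$ with $e^\pm\in\mathfrak p^\pm$, and let $m^\pm$ be the largest degree occurring in $\mathfrak p^\pm$.

**Lemma 4.** *Suppose $e$ satisfies $(*)$.*

1. *If $G$ is not Hermitian, then $e=0$.*
2. *Suppose $G$ is Hermitian and $e^+,e^-$ are both nonzero. Then $m^+\ne m^-$; choose the sign of $\zeta$ so that $m^+>m^-$. Then $\mathfrak g\cong\mathfrak{sp}_{2n}$, and $e^+\in\mathfrak p^+=S^2\mathbb C^n$ has nonzero determinant.*

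*Proof of (1).* By Cartan's classification, the remaining non-Hermitian real forms are the following.

| Real form | $\mathfrak k$ | Nonzero weights of $\mathfrak p$ |
|---|---|---|
| $\mathfrak{so}(n,1)$, $n\ge4$ | $\mathfrak{so}_n$ | $\pm\epsilon_i$ |
| $\mathfrak{sp}(m,n)$ | $\mathfrak{sp}_{2m}\oplus\mathfrak{sp}_{2n}$ | $\pm\epsilon_i\pm\epsilon'_j$ |
| $\mathfrak{su}^*(2n)$ | $\mathfrak{sp}_{2n}$ | the short roots |
| $\mathfrak e_{6(-26)}$ | $\mathfrak f_4$ | the short roots |
| $\mathfrak f_{4(-20)}$ | $\mathfrak{so}_9$ | $\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4)$ |

In each case every weight of $\mathfrak p$ is the midpoint of two roots of $\mathfrak k$, possibly equal. So the largest degree $j$ of $\mathfrak g$ occurs in $\mathfrak k$. If $e\ne0$, then $j\ge1$, and $\mathfrak k_j\to\mathfrak p_{j+1}=0$ is not injective.

*Proof of (2).* By $(*)$, the piece of $\mathfrak g$ of largest degree lies in $\mathfrak p$. This piece is an irreducible $\mathfrak g_0$-module, since $\mathfrak g$ is simple. It is killed by $\mathfrak p_0$, since $[\mathfrak p,\mathfrak p]\subset\mathfrak k$. So it is irreducible under $\mathfrak k_0$, and $\zeta$ acts on it by a scalar. Thus $m^+\ne m^-$. Writing $m=m^-$, we may assume
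$$m^+>m\ge1.$$
Either $\mathfrak g$ is simply laced, or the real form is $\mathfrak{so}(2,n)$ with $n\ge5$ odd, or it is $\mathfrak{sp}_{2n}(\mathbb R)$. We derive a contradiction in the first two cases.

**Case 1: $\mathfrak g$ is simply laced.** By the graded Jacobson–Morozov theorem, there is an $\mathfrak{sl}_2$-triple $(e^+,h,f)$ with $h\in\mathfrak k_0$ and $f\in\mathfrak p^-_{-1}$. Choose a Cartan subalgebra containing $s,h,\zeta$, and normalise the roots to have squared length $2$.

Since $e^+$ raises the $\zeta$-weight by one, the irreducible $\mathfrak{sl}_2$-summands of $\mathfrak g$ have dimension at most $3$. Hence
$$\mathfrak p^+=V_0\oplus V_1\oplus V_2,\qquad \mathfrak p^-=V_0^*\oplus V_1^*\oplus V_2^*,\qquad [e^+,\mathfrak k]=V_1\oplus V_2,$$
where $h$ acts on $V_i$ by $i$. Let $\mathfrak c$ be the centraliser of $e^+$ in $\mathfrak k$. It contains every vector of $h$-weight $1$ in $\mathfrak k$. We claim:

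* (a) All degrees in $\mathfrak c$ are $\le m-1$.
* (b) All degrees in $V_0$ are $\le1$.
* (c) All degrees in $V_1^*\oplus V_2^*$ are $\le m-2$.

Statement (a) holds because $\mathfrak c_j$ injects into $\mathfrak p^-_{j+1}$ for $j>0$. Statement (b) follows from the surjectivity in $(*)$. For $V_1^*$, statement (c) follows from (a), because $\operatorname{ad}e^+$ embeds $V_1^*$ in $\mathfrak c$.

Suppose $(V_2^*)_j\neq0$ for some $j>m-2$. The subspace of $\mathfrak k_{j+1}$ of $h$-weight $0$ is then nonzero. It is a sum of root spaces, since $j+1>0$. By (a) it contains no nonzero $\mathfrak{sl}_2$-invariant vector, so it equals $[e^+,(V_2^*)_j]$. Thus some root vector is the middle weight vector of a three-dimensional irreducible summand. That root vector is $\mathrm{SL}_2$-conjugate to a vector
$$v=x+u,\qquad 0\ne x\in\mathfrak p^-,\quad 0\ne u\in\mathfrak p^+.$$
All roots are long, so $(\operatorname{ad}v)^2\mathfrak g\subset\mathbb Cv$. First,
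$$(\operatorname{ad}v)^2\zeta=-2[x,u]\in\mathfrak k\cap\mathbb Cv=0.$$
Then, for $w\in\mathfrak p^+$,
$$(\operatorname{ad}v)^2w=(\operatorname{ad}x)^2w\in\mathfrak p^-\cap\mathbb Cv=0.$$
The operator $(\operatorname{ad}x)^2$ also vanishes on $\mathfrak k\oplus\mathfrak p^-$, by $\zeta$-weights. So $(\operatorname{ad}x)^2=0$, which contradicts Jacobson–Morozov. This proves (c).

By (c), the degree $m$ occurs in $V_0^*$, so $V_0\ne0$. Also, $V_2=(\operatorname{ad}e^+)^2V_2^*$ has degrees $\le m$. Together with (b), this shows that a root $\beta$ of $\mathfrak p^+$ of degree $m^+$ belongs to $V_1$.

We claim that some root $\delta$ of $V_0$ satisfies $(\beta,\delta)=1$. Distinct roots of $\mathfrak p^+$ have inner product $0$ or $1$, because $\mathfrak p^+$ is abelian. Take any root $\delta_0$ of $V_0$, and suppose $(\beta,\delta_0)=0$. The root spaces not orthogonal to $\beta$ generate a nonzero ideal, hence all of $\mathfrak g$. So there is a root $\eta$ with $(\eta,\beta)=1$ and $(\eta,\delta_0)\ne0$. One of the roots $\eta$ and $\beta-\eta$ has $\zeta$-weight $1$; call it $\mu$. Then $(\mu,\beta)=(\mu,\delta_0)=1$. It follows that $\mu'=\beta+\delta_0-\mu$ is also a root of $\mathfrak p^+$, with $(\mu',\beta)=1$. Since $\mu(h)+\mu'(h)=1$, one of $\mu,\mu'$ belongs to $V_0$. This proves the claim.

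Now $\beta-\delta$ is a root of $\mathfrak k$ of $h$-weight $1$, so its root space lies in $\mathfrak c$. By (b), its degree is at least $m^+-1>m-1$. This contradicts (a).

**Case 2: $\mathfrak{so}(2,n)$ with $n\ge5$.** Let $y_1\ge\dots\ge y_n$ be the eigenvalues of $s$ on $\mathbb C^n$, so that $y_{n+1-i}=-y_i$. The degrees of $\mathfrak p^\pm$ are $y_i\pm a$ for some $a>0$. The degrees of $\mathfrak k$ are $0$ and the $y_i+y_l$ with $i<l$.

Condition $(*)$ gives $y_1+y_2+1\le y_1+a$, so $y_2\le a-1$. Since $\mathfrak p^-_1\ne0$, we get $y_1=a+1$ and $\mathfrak p^-_{>1}=0$. Both $1$ and $-1$ are degrees of $\mathfrak p^+$, so $\dim\mathfrak p_{>1}\le n-2$.

The $n-2$ numbers $y_1+y_i$ with $1<i<n$ are positive. Since $\dim\mathfrak k_{>0}=\dim\mathfrak p_{>1}$, it follows that $y_2+y_3\le0$. As $n\ge5$, this forces $y_2=\dots=y_{n-1}=0$. Then $\mathfrak p^+_1\ne0$ gives $a=1$. So $\dim\mathfrak p_{>1}=1<n-2$, a contradiction.

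**Case 3: $\mathfrak{sp}_{2n}(\mathbb R)$.** Write $\mathfrak g=S^2W$, where $W=W^+\oplus W^-$ is a sum of Lagrangians. Then $\mathfrak p^\pm=S^2W^\pm$ and $\mathfrak k=W^+\cdot W^-$. Choose a triple $(e,h,f)$ with $h\in\mathfrak k_0$ and $f\in\mathfrak p_{-1}$.

We first show that $\mathfrak k$ contains no highest weight vector of even weight $2l>0$. On the space of such vectors, the Killing pairing $\langle u,(\operatorname{ad}f)^{2l}v\rangle$ is nondegenerate, and it pairs degree $j$ with degree $2l-j$. If this space were nonzero, it would therefore contain a vector of positive degree killed by $e$. This is ruled out by $(*)$.

Decompose $W$ into irreducible $\mathfrak{sl}_2$-summands, which we call strings. Choose them so that their top vectors are homogeneous and lie in $W^+$ or $W^-$.

Suppose two distinct strings have lengths $a,a'\ge2$ of the same parity. Their product in $S^2W$ contains highest weight vectors of weights $a+a'-2$ and $a+a'-4$. One of these lies in $\mathfrak k$ and the other in $\mathfrak p$. Hence $a=a'=2$, and the two top vectors lie in the same $W^\pm$.

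Odd lengths occur with even multiplicity in a symplectic module. So all strings of odd length are trivial. If all nontrivial strings had length $2$, then $e$ would lie in $\mathfrak p^+$ or $\mathfrak p^-$. Thus there is exactly one nontrivial string, and its length is at least $4$. Its degrees are symmetric about $0$, so its top vector $u$ has degree $\ge3/2$.

Let $W_{\rm tr}$ be the sum of the trivial strings. If $w\in W_{\rm tr}\cap W^\pm$ is nonzero and homogeneous, then $w^2\in\mathfrak p$ is not in the image of $\operatorname{ad}e$. So $w$ has degree $\le1/2$. By duality, all degrees in $W_{\rm tr}$ are $\ge-1/2$. If $W_{\rm tr}\ne0$, then it meets both $W^+$ and $W^-$, since it is symplectic. We can then choose $w$ with $uw\in\mathfrak k$. This vector has positive degree and is killed by $e$, a contradiction.

So $W$ is a single string. The vector $u^2$ has the largest degree in $\mathfrak g$, so $u\in W^+$. Hence $e^+=e|_{W^-}$ is injective. ∎

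## 5. Graded Higgs bundles

A *graded* Higgs bundle is a Higgs bundle together with a reduction of $E$ to the centraliser of an element $s$ as in §4, such that $\varphi\in H^0(E(\mathfrak p_1)\otimes\omega)$. Its *index* is
$$N=\sum_{j>0}\Big(\chi\big(E(\mathfrak p_{j+1})\otimes\omega\big)-\chi\big(E(\mathfrak k_j)\big)\Big).$$

**Proposition 5.** *A semistable graded Higgs bundle of type $\gamma$ satisfies*
$$N\ge g-1-\tau\qquad\text{or}\qquad h^0(E(\mathfrak p))\le p+\tau.$$

*Proof.* Let $\mathcal K_j$ and $\mathcal C_j$ be the kernel and cokernel of
$$\phi_j=\operatorname{ad}\varphi:E(\mathfrak k_j)\to E(\mathfrak p_{j+1})\otimes\omega.$$
The sheaf $\mathcal K_j$ is invariant, so $\deg\mathcal K_j\le0$. The sheaf $\mathcal C_j\otimes\omega^{-1}$ is a quotient of $E(\mathfrak g)$ by an invariant subsheaf, so it has degree $\ge0$. Riemann–Roch gives
$$N=\sum_{j>0}\big(\chi(\mathcal C_j)-\chi(\mathcal K_j)\big)\ \ge\ (g-1)\sum_{j>0}\big(\operatorname{rk}\mathcal K_j+\operatorname{rk}\mathcal C_j\big).\tag{5.1}$$
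We may therefore assume that every $\phi_j$ with $j>0$ is generically an isomorphism. Then the value of $\varphi$ at a general point satisfies $(*)$. Moreover, $N$ is the number of zeros of $\prod_{j>0}\det\phi_j$, counted with multiplicity.

If $G$ is not Hermitian, Lemma 4 gives $\varphi=0$. All subsheaves of $E(\mathfrak p)$ then have degree $\le0$, and Lemma 3 gives the second alternative.

Suppose $G$ is Hermitian and one component of $\varphi$ vanishes, say $\varphi^-=0$. Subsheaves of $E(\mathfrak p^+)$ are invariant, so they have degree $\le0$. For any subsheaf $\mathcal W\subset E(\mathfrak p^-)$, the sheaf $\mathcal W\oplus E(\mathfrak k)\oplus E(\mathfrak p^+)$ is invariant, so $\deg\mathcal W\le\tau$. Again Lemma 3 gives the second alternative.

Finally, suppose both components are nonzero. By Lemma 4 we have $\mathfrak g=\mathfrak{sp}_{2n}$, and we choose the sign of $\zeta$ as in that lemma. Consider the nonzero polynomials on $\mathfrak p_1$
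$$\Delta(e)=\prod_{j>0}\det(\operatorname{ad}e:\mathfrak k_j\to\mathfrak p_{j+1}),\qquad \Delta^+(e)=\det e^+.$$
If $\Delta(e)\ne0$, then $e^+\ne0$, because $m^+>1$. So Lemma 4 shows that $\Delta$ vanishes on the set $\{\Delta^+=0,\ e^-\ne0\}$. This set is dense in $\{\Delta^+=0\}$, because $\mathfrak p_1^-\ne0$. Since $\Delta^+$ has degree $n$, it divides $\Delta^n$. Hence $\det\varphi^+$ has at most $nN$ zeros.

On the other hand, $\det\varphi^+$ is a nonzero section of a line bundle of degree
$$n(2g-2)+\tfrac2{n+1}\deg E(\mathfrak p^+)\ \ge\ n(2g-2)-\tau.$$
Therefore $N\ge2g-2-\tau$, and the first alternative holds. ∎

## 6. Proof of Theorem B

Put
$$b=g-1-p-2\tau.$$
We show that $R$ and $\mathfrak Y$ agree outside sets of dimension at most $D-b$. We use the fact that a complex variety covered by countably many constructible sets of dimension $\le d$ has dimension $\le d$.

**Proposition 6.** $\dim(R\setminus\mathfrak Y)\le D-b$.

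*Proof.* By (F2), cover $M$ by finitely many $\mathbb C^*$-invariant affine open sets $U'$. Let $U\subset R$ denote the preimage of $U'$, which is affine.

*Step 1: every point has a graded limit.* Given $z\in R$, choose $U'$ containing $\lim_{t\to0}t\cdot[z]$. Then $z\in U$. Let $K_{\mathbb C}\times\mathbb C^*$ act on $U\times\mathbb A^1$, where $\mathbb C^*$ acts on $\mathbb A^1$ with weight one. The orbit closure of $(z,1)$ has closed image in the good quotient $U'\times\mathbb A^1$. So it meets $U\times\{0\}$.

By the Hilbert–Mumford criterion [Ke, Theorem 1.4], a closed invariant set that meets an orbit closure is reached along a one-parameter subgroup. Hence there is a one-parameter subgroup $\lambda(t)=(\lambda_0(t),t^n)$ with $n>0$ such that
$$y=\lim_{t\to0}\lambda(t)z$$
exists in $U$.

Let $(E,\varphi)$ be the Higgs bundle underlying $y$. Since $y$ is fixed by $\lambda$, there is a homomorphism $a:\mathbb C^*\to\operatorname{Aut}(E)$ with $a(t)\varphi=t^n\varphi$, whose effect on the frame is prescribed by $\lambda_0$. Give degree $j$ to the summand of $E(\mathfrak g)$ on which $a(t)$ acts by $t^{nj}$. This makes $y$ a semistable graded Higgs bundle. Its index $N(y)$ is locally constant on the fixed locus $U^\lambda$.

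*Step 2: points whose limit has large index.* Let $A_\lambda\subset U$ be the closed set of points whose $\lambda$-limit exists in $U$ and has index $\ge g-1-\tau$.

At such a limit $y$, the tangent space $T_yR$ is $\mathbb H^1$ of the deformation complex
$$C=\big[E(\mathfrak k)(-x_0)\xrightarrow{\operatorname{ad}\varphi}E(\mathfrak p)\otimes\omega\big].$$
We have $-\chi(C)=D$. A nonzero section of $E(\mathfrak g)$ commuting with $\varphi$ is nowhere zero, by semistability. Hence $\mathbb H^0(C)=0$. By Serre duality, $\mathbb H^2(C)^*$ is the space of sections of $E(\mathfrak p)$ commuting with $\varphi$, so it has dimension $\le p$. Thus
$$\dim T_yR\le D+p.$$

The complex $C$ is the direct sum of the complexes
$$C_j=\big[E(\mathfrak k_j)(-x_0)\to E(\mathfrak p_{j+1})\otimes\omega\big],$$
and $\lambda$ acts on $\mathbb H^1(C_j)$ with weight $-nj$. So the negative weight part of $T_yR$ has dimension at least
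$$-\sum_{j>0}\chi(C_j)=N(y)+\dim\mathfrak k_{>0}.$$
The tangent space of $A_\lambda$ at $y$ has only nonnegative weights. Every irreducible component of $A_\lambda$ contains the limits of its points. Therefore
$$\dim A_\lambda\le D+p-(g-1-\tau)-\dim\mathfrak k_{>0}.$$

The parabolic subgroup of $K_{\mathbb C}$ determined by $\lambda_0$ preserves $A_\lambda$ and has codimension $\dim\mathfrak k_{>0}$. So
$$\dim(K_{\mathbb C}\cdot A_\lambda)\le D-(g-1-p-\tau)\le D-b.$$
There are only countably many conjugacy classes of $\lambda$, and hence only countably many such sets.

*Step 3: the remaining points.* Suppose $z\in R\setminus\mathfrak Y$ lies in none of these sets. Let $y$ be its limit from Step 1. By semicontinuity and Proposition 5,
$$h^0(E_z(\mathfrak p))\le h^0(E_y(\mathfrak p))\le p+\tau.$$
By Riemann–Roch, the fibre of $\mathfrak H\to\mathfrak B$ through $z$ has dimension at most $(g-1)p+p+\tau$. The image of $z$ lies in $\mathfrak B\setminus\mathfrak B^{ss}$, which has dimension at most $gk-(g-1)$ by (F1). So these points also lie in a constructible set of dimension at most $D-(g-1-p-\tau)\le D-b$. ∎

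**Proposition 7.** $\dim(\mathfrak Y\setminus R)\le D-b$.

*Proof.* Let $E$ be semistable. If $G$ is not Hermitian, then $K_{\mathbb C}$ is semisimple, and $E(\mathfrak g)$ is semistable of degree $0$ by (F1). In that case $\mathfrak Y\subset R$.

If $G$ is Hermitian, then $E(\mathfrak p^+)$ and $E(\mathfrak p^-)$ are semistable, with degrees $\tau$ and $-\tau$ in some order. So every subsheaf of $E(\mathfrak p)$ has degree $\le\tau$.

Suppose $(E,\varphi)$ is unstable, and let $\mathcal Q\subset E(\mathfrak g)$ be as in (F4). The involution $\theta$ sends $\varphi$ to $-\varphi$, so it preserves the Harder–Narasimhan filtration. Thus $\mathcal Q=\mathcal Q_{\mathfrak k}\oplus\mathcal Q_{\mathfrak p}$, and
$$\varphi\in H^0(\mathcal Q_{\mathfrak p}\otimes\omega),\qquad -\deg\mathcal Q_{\mathfrak k}<\deg\mathcal Q_{\mathfrak p}\le\tau.$$

The $\theta$-stable parabolic subalgebras of $\mathfrak g$ form finitely many $K_{\mathbb C}$-orbits, each closed in its flag variety. So $\mathcal Q$ determines a reduction of $E$ to the stabiliser $Q\subset K_{\mathbb C}$ of one such subalgebra. The adjoint bundle of this reduction is $\mathcal Q_{\mathfrak k}$. We count parameters.

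* The stack of $Q$-bundles has dimension $-\chi(\mathcal Q_{\mathfrak k})\le(g-1)\operatorname{rk}\mathcal Q_{\mathfrak k}+\tau$ at this reduction.
* The frame contributes $k$.
* By Lemma 3, the Higgs field contributes at most $g\operatorname{rk}\mathcal Q_{\mathfrak p}+\tau$.

Since $\operatorname{rk}\mathcal Q\le k+p-1$, the total is at most
$$(g-1)(k+p-1)+k+p+2\tau=D-b.\qquad∎$$

**End of the proof.** Put $R^\circ=R\cap\mathfrak Y$. By Lemma 2, Propositions 6 and 7, and (F1), the three inclusions
$$R^\circ\to R,\qquad R^\circ\to\mathfrak Y,\qquad\mathfrak B^{ss}\to\mathfrak B$$
are $(b-1)$-connected. The map $\mathfrak Y\to\mathfrak B^{ss}$ is a weak equivalence. So $R^\circ\to\mathfrak B$ is $(b-1)$-connected, and hence so is $R\to\mathfrak B$.

By Lemma 1, $\mathcal F(P)$ is $(b-2)$-connected, and $b-2=g-3-p-2\tau$. Taking the product over the simple factors proves Theorem B, and with it Theorem A. ∎
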